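# Sharp chi-square and F approximations for Friedman's statistic, uniformly in the number of treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaunt and Reinert bounded the error in the chi-square approximation of Friedman's statistic, with $n$ blocks and $r$ treatments, at rate $r/n$ for test functions with three bounded derivatives. We show that the exact order is $\sqrt r/n$, and that one bounded derivative suffices when $r\ge6$. For $r\ge6$ the Kolmogorov distance has exact order $1/n$, with constants independent of $r$. For the Iman–Davenport $F$ approximation it has exact order $1/(nr)$. Both Kolmogorov bounds fail for $r\le5$.

## 1. Introduction

Let $n,r\ge2$, put $d=r-1$, and let $\pi_1,\dots,\pi_n$ be independent uniform permutations of $\{1,\dots,r\}$. Friedman's statistic is
$$F=\frac{12}{nr(r+1)}\sum_{j=1}^r\Big(\sum_{b=1}^n\big(\pi_b(j)-\tfrac{r+1}2\big)\Big)^2 .$$
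Its two standard approximations are
$$Y\sim\chi^2_d,\qquad B\sim nd\cdot\mathrm{Beta}\big(\tfrac d2,\tfrac{(n-1)d}2\big).$$
Using $B$ is the same as referring $(n-1)F/(nd-F)$ to Fisher's distribution with $d$ and $(n-1)d$ degrees of freedom. This is the approximation of Iman and Davenport [9], a variant of one by Kendall and Babington Smith [11].

Write $d_{\rm K}$ and $d_{\rm W}$ for the Kolmogorov and 1-Wasserstein distances, and $\|\cdot\|$ for the supremum norm. Let $d_3(F,Y)$ be the supremum of $|Eh(F)-Eh(Y)|$ over all $h$ with $\|h'\|,\|h''\|,\|h'''\|\le1$. The letters $c,C$ and the constants in $O(\cdot)$ and $\asymp$ are positive and absolute, unless a subscript shows a dependence.

### Previous results

Gaunt and Reinert [5, Theorem 1.1] proved
$$|Eh(F)-Eh(Y)|\le\frac rn\Big[585\|h'\|+\Big(2679+\frac{431r}n\Big)\|h''\|+\Big(3905+\frac{646r}n\Big)\|h'''\|\Big].\tag{1}$$
They deduced $d_{\rm K}(F,Y)\le Cr^{1/8}n^{-1/4}$ and left open whether the resulting condition $\sqrt r/n\to0$ is optimal. The other relevant bounds are these.

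- For fixed $r$, Jensen [10] obtained $d_{\rm K}(F,Y)\le C_rn^{-1+1/r}$ from Esseen's theorem [4]. For $r\ge6$, Puchkin and Ulyanov [17] obtained $C_r/n$ from a theorem of Götze and Zaitsev [7].
- The theorem of Naumov, Samsonov, Spokoiny and Ulyanov on Euclidean balls [16, Theorem 2.1] gives $d_{\rm K}(F,Y)\le Cr/n$ for $r\ge7$; their moment condition is (4) below. They show that the dimension factor cannot be removed under their hypotheses.
- General invariance principles for $U$-statistics, such as [8], allow arbitrary dimension but give only a small power of $1/n$.
- For $n=2$, $F$ is an affine function of Spearman's coefficient, to which Edgeworth expansions for linear rank statistics [3] apply.

### New results

**Theorem 1.**

(a) For all $n\ge2$ and $r\ge6$,
$$d_{\rm K}(F,Y)\asymp\frac1n,\qquad d_{\rm W}(F,Y)\asymp\frac{\sqrt r}n,$$
$$d_{\rm K}(F,B)\asymp\frac1{nr},\qquad d_{\rm W}(F,B)\asymp\frac1{n\sqrt r}.$$
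The four lower bounds hold for all $r\ge2$.

(b) If $n,r\to\infty$, at any relative speed, then $n\,d_{\rm K}(F,Y)\to(8\pi e)^{-1/2}$.

(c) If $2\le r\le5$, then $n\max_xP(F=x)\to\infty$ as $n\to\infty$. Hence no continuous approximation has Kolmogorov error $O(1/n)$.

**Theorem 2.** For all $n,r\ge2$ and all $h$ with Lipschitz derivative,
$$|Eh(F)-Eh(Y)|\le\frac{27(r-1)}n\,\|h''\| .$$

**Corollary 3.** For all $n,r\ge2$, $\ d_3(F,Y)\asymp\sqrt r/n$.

Theorem 2 improves (1) for every $n,r$ and $h$. The rate $r/n$ is described as optimal in [5]. It is optimal when only $h''$ is controlled, as $h(x)=x^2$ shows. Corollary 3 shows that it is not optimal for the class of test functions in (1).

Theorem 1 removes the dependence on $r$ from the Kolmogorov bounds above. It also shows that the $F$ approximation is better than the chi-square approximation by a factor of exact order $r$. We do not compute the constants in Theorem 1(a).

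### Method

We compare $F$ with a shifted gamma variable through a differential equation for its characteristic function, as in Tikhomirov's method [18]. An iterated coupling of Bolthausen's type [2] gives an error made of terms that each involve at most eight treatments. The other treatments make these terms decay at high frequencies. That step uses Weyl–Götze symmetrization [6] and a reduction to short lattice vectors in the spirit of [7]. Bounded values of $r$ are handled by classical lattice point counting.

## 2. Preliminaries

Put $N=nd$ and $\kappa=\sqrt{12/(r(r+1))}$. For a random variable $Z$ write $\hat Z=(Z-d)/\sqrt d$, and let $\|Z\|_p$ be its $L^p$ norm.

Let $X^{(b)}_j=\kappa(\pi_b(j)-\frac{r+1}2)$, an array with rows $b$ and columns $j$. The first row $X=X^{(1)}$ satisfies
$$|X_j|\le\sqrt3,\quad \sum_jX_j=0,\quad |X|^2=d,\quad EX_jX_k=\mathbf 1_{j=k}-\frac1r,\quad X\overset{\rm law}=-X.\tag{2}$$
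Set $S=n^{-1/2}\sum_bX^{(b)}$, $a=S-X/\sqrt n$, $U=|a|^2$ and $\xi=a\cdot X$. Then $a$ is independent of $X$, $\sum_j a_j=0$, $EU=d(1-1/n)$, and
$$F=|S|^2=U+\frac dn+\frac{2\xi}{\sqrt n}.\tag{3}$$
Hoeffding's inequality gives $\|a_j\|_p,\|S_j\|_p\le C_p$. Given $a$, the variable $\xi$ is symmetric, $E[\xi^2\mid a]=U$, and
$$E[\xi^4\mid a]=\frac{3(r-1)(5r+6)}{5r(r+1)}U^2-\frac65\sum_ja_j^4\le3U^2.\tag{4}$$
To check (4), note that a symmetric quartic form on $\{\sum a_j=0\}$ is a combination of $|a|^4$ and $\sum a_j^4$. It is determined by its values at $e_1-e_2$ and $e_1-\mathbf 1/r$. At these points both sides of the identity equal $\kappa^4r(r+1)(2r^2-3)/30$ and $\kappa^4(r^2-1)(3r^2-7)/240$, respectively.

Since $F-d=n^{-1}\sum_{b\ne b'}X^{(b)}\cdot X^{(b')}$, exchangeability of the rows gives the first identity below. The second then follows from (3):
$$E[\sqrt n\,\xi\mid F]=F-d,\qquad E[2U\mid F]=\tau(F),\qquad\text{where }\ \tau(x)=2\Big(1-\frac2n\Big)x+\frac{2d}n.\tag{5}$$
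In particular $\operatorname{Var}F=\sqrt n\,E[\xi F]=2d(1-1/n)$.

### Stein kernels

We use the standard comparison of Stein kernels; see [13]. If $Z$ has mean $\mu$ and a density $p$ that is positive on an interval, its Stein kernel is defined there by $\tau_Z(x)p(x)=\int_{-\infty}^x(\mu-y)p(y)\,dy$. It satisfies
$$E[(Z-\mu)f(Z)]=E[\tau_Z(Z)f'(Z)]\tag{6}$$
whenever $f$ is absolutely continuous and the right side converges absolutely.

Let $G\sim\mathcal N(d,d)$ if $n=2$. If $n\ge3$, let $G=d+(1-\frac2n)(\chi^2_\nu-\nu)$ with $\nu=dn(n-1)/(n-2)^2$. The support of $G$ contains $[0,\infty)$. The variables $G,Y,B$ all have mean $d$, and
$$\tau_G=\tau,\qquad\tau_Y(x)=2x,\qquad\tau_B(x)=2x(1-x/N).$$

**Lemma 4.** Let $Z$ be as in (6), let $Eg(Z)=0$, and put $f(x)=(\tau_Zp)(x)^{-1}\int_{-\infty}^xgp$. Then $\tau_Zf'+(\mu-x)f=g$, and:

1. if $g$ is bounded, then $|\tau_Zf'|\le2\|g\|$;
2. if $g$ is 1-Lipschitz, then $|\tau_Zf'(x)|\le2|x-\mu|+E|Z-\mu|$.

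*Proof.* The equation follows by differentiation. We have $\tau_Zp(x)\ge(\mu-x)P(Z\le x)$ for $x<\mu$, and $\tau_Zp(x)\ge(x-\mu)P(Z>x)$ for $x>\mu$. Hence $|(x-\mu)f(x)|\le\|g\|$, which proves 1.

In case 2 the functions $x\pm g(x)$ are nondecreasing, so
$$|\operatorname{Cov}(g(Z),\mathbf 1_{Z\le x})|\le-\operatorname{Cov}(Z,\mathbf 1_{Z\le x})=\tau_Zp(x).$$
Thus $|f|\le1$. Also $|g(x)|\le|x-\mu|+E|Z-\mu|$. ∎

Put $\varepsilon_Y=1/n$ and $\varepsilon_B=1/N$. For $Z\in\{Y,B\}$ let $\Delta_Z=(\tau_Z-\tau)(Z)/d$. Direct calculation gives
$$\Delta_Y=\frac2n\Big(1+\frac{2\hat Y}{\sqrt d}\Big),\qquad\Delta_B=-\frac{2\hat B^2}N,\qquad E\hat B^2=\frac{2d(n-1)}{nd+2}\ge\frac12 .$$
By (6) and $\tau_Z(x)\le2x$, the number $m=\|Z-d\|_{2k}$ satisfies $m^2\le2(2k-1)(d+m)$. Therefore, for all $n,r\ge2$,
$$\|\hat Z\|_p\le C_p,\qquad\|\Delta_Z\|_p\le C_p\varepsilon_Z,\qquad|E\Delta_Z|\ge\varepsilon_Z.\tag{7}$$

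**Lemma 5.** For $r\ge6$ and $Z\in\{Y,B\}$, $\ d_{\rm K}(\hat Z,\hat G)+d_{\rm W}(\hat Z,\hat G)\le C\varepsilon_Z$.

*Proof.* Apply Lemma 4 to $G$ with $g=h-Eh(G)$. By (6) for $Z$,
$$Eh(Z)-Eh(G)=-E\Big[\Delta_Z\,\frac d{\tau(Z)}\,(\tau f')(Z)\Big].$$
For $x\ge0$ we have $\tau(x)\ge\min(x,d)$. The gamma and beta integrals give $EZ^{-2}\le1/((d-2)(d-4))$. Hence $\|d/\tau(Z)\|_2\le C$ for $d\ge5$.

If $h$ is the indicator of a half-line, then $|\tau f'|\le2$. If $\|h'\|\le d^{-1/2}$, then $|(\tau f')(Z)|\le2|\hat Z|+\sqrt2$. Hölder's inequality and (7) finish the proof. ∎

## 3. Proof of Theorem 2

By approximation and scaling, assume that $h$ is smooth, $h''$ has compact support, and $\|h''\|\le1$. Let $f$ be the solution of
$$2xf'+(d-x)f=h-Eh(Y)$$
given by Lemma 4. Luk's bound ([15]; see [5, Section 2]) states, in this normalization, that $\|f^{(k-1)}\|\le\|h^{(k)}\|/k$ for $k\ge1$. So $\|f'\|\le\frac12$ and $f''$ is bounded.

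Differentiating twice gives
$$2xf'''+(d+4-x)f''=g,\qquad g=h''+2f',\quad\|g\|\le2 .$$
With $p$ the $\chi^2_{d+4}$ density, this reads $(2xpf'')'=gp$. Integrating shows that $\int gp=0$ and that $f''$ is the solution in Lemma 4 for $\chi^2_{d+4}$. Hence $|f'''(x)|\le2/x$.

Put $V=U+d/n$ and $\zeta=2\xi/\sqrt n$. Then $F=V+\zeta$, and $|\zeta|\le V$ by Cauchy–Schwarz. For $|y|\le V$ let $\rho(y)=\frac12(f'(V+y)+f'(V-y))-f'(V)$. Taylor's formula gives
$$|\rho(y)|\le\int_0^{|y|}\Big(\frac{|y|-z}{V+z}+\frac{|y|-z}{V-z}\Big)dz\le\frac{3y^2}{2V}.$$
Given $a$, the variable $\zeta$ is symmetric, with second moment $4U/n$ and fourth moment at most $48U^2/n^2$. By (5),
$$E[(F-d)f(F)]=\frac n2E[\zeta f(V+\zeta)]=2E[Uf'(V)]+\frac n2E\Big[\zeta\int_0^\zeta\rho(y)\,dy\Big],$$
$$E[\tau(F)f'(F)]=2E[Uf'(V+\zeta)]=2E[Uf'(V)]+2E[U\rho(\zeta)].$$
In each line the last term has modulus at most $\frac{12}nE[U^2/V]\le12d/n$. Finally,
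$$E|(2F-\tau(F))f'(F)|\le\frac{E|2F-d|}n\le\frac{3d}n.$$
Since $Eh(F)-Eh(Y)=E[2Ff'(F)-(F-d)f(F)]$, the total error is at most $27d/n$. ∎

## 4. A differential equation for the characteristic function

Let $\varphi$ and $\gamma$ be the characteristic functions of $\hat F$ and $\hat G$. Put
$$v=2(1-1/n)\in[1,2],\qquad\beta=2(1-2/n)/\sqrt d,$$
so that $\tau(x)/d=v+\beta(x-d)/\sqrt d$. By (6), $(1-i\beta s)\gamma'+vs\gamma=0$. Thus
$$\gamma(s)=\exp\Big(-\int_0^s\frac{vy}{1-i\beta y}\,dy\Big).\tag{8}$$
If $\psi(0)=1$ and $(1-i\beta s)\psi'+vs\psi=R$, then variation of constants gives
$$\psi(s)-\gamma(s)=\int_0^s\frac{\gamma(s)}{\gamma(y)}\,\frac{R(y)}{1-i\beta y}\,dy.\tag{9}$$

For $J\subset\{1,\dots,r\}$, let $\mathcal C_J$ be the $\sigma$-field generated by the columns in $J$. Call a random variable *$J$-local* if it is $\mathcal C_J$-measurable. Define
$$M(s)=\max_{|J|\le8}\big\|E[e^{is\hat F}\mid\mathcal C_J]\big\|_2\le1,\qquad\langle Q\rangle=E[Qe^{is\hat F}].$$
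Then
$$|\langle Q\rangle|\le\|Q\|_2\,M(s)\qquad\text{if $Q$ is $J$-local and }|J|\le8.\tag{10}$$

**Proposition 6.** For all $n,r\ge2$ and all real $s$,
$$|(1-i\beta s)\varphi'(s)+vs\varphi(s)|\le C|s|^3M(s)/N .$$

*Proof.* Write $M=M(s)$, $u=2s/\sqrt N$ and $\overline Q=E[Q\mid X^{(2)},\dots,X^{(n)}]$. If $Q$ is $J$-local, so is $\overline Q$. Call $Q$ even or odd according to its behaviour under $X\mapsto-X$ with the other rows fixed. If $Q$ is odd, then $\overline Q=0$.

*The coupling.* Let $|J|\le4$. For each injection $\iota:J\to\{1,\dots,r\}$, fix a permutation $\sigma$ that extends $\iota$ and fixes every point outside $J_\iota=J\cup\iota(J)$. Define $X^\iota$ by $X^\iota_{\sigma(l)}=X_l$, and put
$$\eta_\iota=a\cdot(X^\iota-X)=\sum_{l\in J_\iota}(a_{\sigma(l)}-a_l)X_l .$$
This variable is odd and $J_\iota$-local, with $|J_\iota|\le2|J|$ and $\|\eta_\iota\|_p\le C_p$. By (3), replacing $X$ by $X^\iota$ multiplies $e^{is\hat F}$ by $e^{iu\eta_\iota}$.

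Choose $\iota$ uniformly and independently of the array. For each fixed $\iota$, $X^\iota$ has the law of $X$, so $X^\iota$ is independent of $\iota$. Given $X^\iota$, the vector $(X_j)_{j\in J}=(X^\iota_{\iota(j)})_{j\in J}$ is therefore a uniform sample without replacement from the fixed set of scores. Hence $(X_j)_{j\in J}$, $X^\iota$ and the other rows are independent.

Writing $\mathrm{Av}$ for the average over $\iota$, we conclude that
$$\langle Q\rangle=\mathrm{Av}\,\langle Q(1-e^{iu\eta_\iota})\rangle\qquad\text{if $Q$ is $J$-local and }\overline Q=0.\tag{11}$$
We use (11) three times.

*Step 1.* Let $Q$ be $J$-local with $|J|\le4$ and $\overline Q=0$. By (10) and (11),
$$|\langle Q\rangle|\le C|u|\,\|Q\|_4M.$$

*Step 2.* Suppose in addition that $|J|\le2$ and $Q$ is even. Insert $1-e^{iu\eta}=-iu\eta+O(u^2\eta^2)$ in (11). The variable $Q\eta_\iota$ is odd and involves at most four columns, so Step 1 applies to it. The remainder is $J_\iota$-local, so (10) applies to it. Thus
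$$|\langle Q\rangle|\le Cu^2\|Q\|_8M.$$

*Step 3.* Take $J=\{j\}$ and $Q=a_jX_j$. If $\iota(j)=k$, then $\eta_\iota=-(a_j-a_k)(X_j-X_k)$. By (10) and (11),
$$\langle Q\rangle=-iu\,\mathrm{Av}\langle Q\eta_\iota\rangle+\tfrac12u^2\,\mathrm{Av}\langle Q\eta_\iota^2\rangle+O(|u|^3M).$$
Since $Q\eta_\iota^2$ is odd, Step 1 shows that the second term is $O(|u|^3M)$. Since $Q\eta_\iota$ is even, Step 2 gives $\langle Q\eta_\iota\rangle=\langle\overline{Q\eta_\iota}\rangle+O(u^2M)$. By (2), $\overline{Q\eta_\iota}=-a_j(a_j-a_k)$, and the average of this over $k$ is $-a_j^2$. Therefore
$$\langle a_jX_j\rangle=iu\langle a_j^2\rangle+O(|u|^3M).$$

Sum over $j$, multiply by $\sqrt{n/d}$, and use (5). This gives
$$\langle\hat F\rangle=is\langle v+\beta\hat F\rangle+O(|s|^3M/N).$$
Since $\varphi'=i\langle\hat F\rangle$, the proposition follows. ∎

## 5. Decay of $M$

In this section $r\ge r_0$, where $r_0\ge100$ is a sufficiently large absolute constant.

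**Proposition 7.** For $n\ge2$ and $r\ge r_0$,
$$M(s)\le C(1+s)^{-9}\qquad(0\le s\le\sqrt N),\tag{12}$$
$$\int_{\sqrt N}^NM(s)\,s^{-j}\,ds\le Ce^{-cr}n^{-j}\qquad(j=1,2).\tag{13}$$

Fix $0<s\le N$ and put
$$t=\frac s{\sqrt d}\le n\sqrt d,\qquad\theta=\frac{6t}{nr(r+1)},\qquad\alpha=\frac{4\theta}\pi .$$
Then $t/r^2\le n\alpha\le t$ and $\alpha\le1$. For $D\in\{1,\dots,r\}^n$ and independent uniform signs $\epsilon_b$, let
$$w(D)=\Big|E_\epsilon\exp\Big(i\theta\Big(\sum_b\epsilon_bD_b\Big)^2\Big)\Big|^2 .$$
Call a random $D$ *admissible* if its coordinates are independent and $P(D_b=y)\le4/r$ for all $b,y$. Let $\omega$ be the supremum of $Ew(D)$ over admissible $D$.

**Lemma 8.** With $k=\lfloor r/4\rfloor-4$, we have $M(s)^2\le\omega^k$.

*Proof.* By exchangeability of the columns, take $J\subset\{1,\dots,8\}$. For $1\le l\le k$ write
$$\pi_b(2l+7)-\pi_b(2l+8)=\epsilon^l_bD^l_b,\qquad\epsilon_b^l=\pm1,\quad D^l_b\ge1 .$$
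Let $\mathcal G\supset\mathcal C_J$ be generated by the unordered pairs $\{\pi_b(2l+7),\pi_b(2l+8)\}$ and by all the remaining entries. Given $\mathcal G$, the $\epsilon^l_b$ are independent uniform signs.

The identity $x^2+y^2=\frac12(x+y)^2+\frac12(x-y)^2$ shows that $s\hat F-\theta\sum_l(\sum_b\epsilon_b^lD_b^l)^2$ is $\mathcal G$-measurable. By Jensen's inequality, $M(s)^2\le E\prod_lw(D^l)$.

Given the first $2l+6$ columns, the rows are independent and each has at least $r/2+2$ unused ranks. So $D^l$ is conditionally admissible. Successive conditioning proves the lemma. ∎

Let $I\subset\{1,\dots,n\}$, and put $V=\sum_{b\in I}(\epsilon_b-\epsilon'_b)D_b$, where $\epsilon'$ is an independent copy of $\epsilon$. Apply Cauchy–Schwarz in the signs outside $I$, expand the square, and then average over those signs. This gives the symmetrization inequality
$$w(D)\le E_{\epsilon,\epsilon'}\prod_{b\notin I}|\cos(2\theta VD_b)|.\tag{14}$$

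**Lemma 9.** $\omega\le\exp(-c\min(t^2,1))$.

*Proof.* Let $D$ be admissible. Then $P(D_b>r/8)\ge\frac12$. We claim that
$$E|\cos(zD_b)|\le\exp\big(-c\min(z^2r^2,1)\big)\qquad(|z|\le\tfrac1{48}).\tag{15}$$
Take $z>0$. If $zr\le1$, then $zr/8\le zD_b\le1$ with probability at least $\frac12$, and (15) follows.

If $zr>1$, count the integers $y\in[1,r]$ with $\operatorname{dist}(zy,\pi\mathbb Z)\le\frac1{48}$. At most $2zr$ multiples of $\pi$ are relevant. Each accounts for at most $\frac1{24z}+1\le\frac1{16z}$ integers. So there are at most $r/8$ such integers, and $D_b$ avoids them with probability at least $\frac12$. This proves (15).

Put $\vartheta=\theta r^2$, so that $t/n\le\vartheta\le6\sqrt r$. In (14) take $|I|=\ell=\min(\lfloor n/2\rfloor,\lceil\vartheta^{-2}\rceil)$. Then
$$\min(\vartheta^2n/3,1)\le\vartheta^2\ell\le37r.$$
The variable $V$ is a sum of $\ell$ independent symmetric terms, each bounded by $2r$ and with variance at least $r^2/64$. By the Paley–Zygmund and Chebyshev inequalities, the event $cr\sqrt\ell\le|V|\le Cr\sqrt\ell$ has probability at least an absolute constant $c_0>0$.

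On this event $z=2\theta V$ satisfies $|z|r\asymp\vartheta\sqrt\ell$. Hence $|z|\le Cr^{-1/2}\le\frac1{48}$ if $r_0$ is large, and $n\min(z^2r^2,1)\ge c\min(t^2,1)$. There are at least $n/2$ indices $b\notin I$, and their $D_b$ are independent of $V$. By (14) and (15),
$$Ew(D)\le1-c_0+c_0e^{-c\min(t^2,1)},$$
which implies the lemma. ∎

Define
$$L=L(\alpha)=\min\{|q|+n|q\alpha-p|:(q,p)\in\mathbb Z^2\setminus\{0\}\}.$$
Note that $1\le L\le n$.

**Lemma 10.** For every $D\in\{1,\dots,r\}^n$, $\ w(D)\le Cr^2/L$.

*Proof.* This is trivial if $n<2r$. Otherwise put $m=\lfloor n/(2r)\rfloor\ge n/(4r)$. Some value $y$ occurs at least $2m$ times among the $D_b$. Let $I$ consist of $m$ of these indices, and keep in (14) only the factors for $m$ others. Then
$$w(D)\le E|\cos(\pi\alpha y^2H)|^m,\qquad H+m\sim\mathrm{Bin}(2m,\tfrac12).$$
We have $P(H=h)\le m^{-1/2}e^{-h^2/(2m)}$ and $|\cos\pi x|^m\le\sum_{p\in\mathbb Z}e^{-m(x-p)^2/2}$. Hence
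$$w(D)\le m^{-1/2}\sum_{z\in\Gamma}e^{-|z|^2/2},\qquad\Gamma=\big\{\big(h/\sqrt m,\ \sqrt m(hy^2\alpha-p)\big):h,p\in\mathbb Z\big\}.$$

The lattice $\Gamma$ has covolume 1. By Minkowski's theorem its shortest nonzero vector has length $\lambda\le2$. The points of $\Gamma$ lie on parallel lines at distance $1/\lambda$ from each other, with spacing $\lambda$ on each line. So the sum is at most $(1+\sqrt{2\pi}/\lambda)(1+\sqrt{2\pi}\lambda)\le C/\lambda$.

If the shortest vector corresponds to $(h,p)$, taking $q=hy^2$ gives $L\le(r^2+4r)\sqrt m\,\lambda$. The lemma follows. ∎

*Proof of Proposition 7.* For $t\le1$, Lemmas 8 and 9 give $M(s)\le e^{-cs^2}$.

Let $t\ge1$. In $M\le\omega^{k/2-9}\omega^9$, bound the first factor by Lemma 9 and the second by Lemma 10. Absorbing powers of $r$ in the exponential, we get
$$M(s)\le Ce^{-cr}L^{-9}.\tag{16}$$
Consider a pair $(q,p)$ attaining $L$. If $p=0$, then $L\ge n\alpha$. If $p\ne0$, then $|q|\alpha\ge\frac12$ or $|q\alpha-p|\ge\frac12$. Therefore
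$$L\ge t/r^2\qquad\text{or}\qquad L\ge n/(2t).\tag{17}$$
For $1\le t\le\sqrt n$ both alternatives give $L\ge t/r^2$. Then (16) gives $M(s)\le Cs^{-9}$, which completes the proof of (12).

For $j=1,2$, (17) and $L\ge1$ give
$$L^{-9}t^{-j}\le r^{18}t^{-9-j}+(2/n)^jL^{-7}.$$
Moreover,
$$\int_0^1L(\alpha)^{-7}d\alpha\le n^{-7}+\sum_{q\ge1}\int_0^1\big(q+n\operatorname{dist}(q\alpha,\mathbb Z)\big)^{-7}d\alpha\le n^{-7}+\frac1{3n}\sum_{q\ge1}q^{-6}\le\frac Cn .$$
Since $dt/d\alpha\le nr^2$, we obtain $\int_{\sqrt n}^{n\sqrt d}L^{-9}t^{-j}\,dt\le Cr^{18}n^{-j}$. Together with (16) this proves (13). ∎

## 6. Upper bounds

**Proposition 11.** For $n\ge2$ and $r\ge6$, $\ d_{\rm K}(\hat F,\hat G)+d_{\rm W}(\hat F,\hat G)\le C/N$.

Undoing the standardization leaves $d_{\rm K}$ unchanged and multiplies $d_{\rm W}$ by $\sqrt d$. So Proposition 11 and Lemma 5 give all the upper bounds in Theorem 1(a). The upper bound in Corollary 3 follows from $d_3\le d_{\rm W}$ for $r\ge6$, and from Theorem 2 for $r\le5$.

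### Proof for $r\ge r_0$

By (8), for $s\ge0$,
$$-(\log|\gamma|)'(s)=\frac{vs}{1+\beta^2s^2}\ge\frac s{1+4s^2/d}.$$
Since $d\ge32$, this is at least $4/s$ for $s\ge3$. Hence
$$\Big|\frac{\gamma(s)}{\gamma(y)}\Big|\le C\Big(\frac{1+y}{1+s}\Big)^4\qquad(0\le y\le s).\tag{18}$$
In particular, the density of $\hat G$ is bounded by $C$.

Let $\delta=\varphi-\gamma$. For $0\le s\le\sqrt N$, Proposition 6, (9), (12) and (18) give the first bound below. The differential equation then gives the second:
$$|\delta(s)|\le\frac CN\min(s^4,s^{-4}),\qquad|\delta'(s)|\le\frac CN\min(s^3,s^{-3}).$$
Since $\hat F=d^{-1/2}\sum_j(S_j^2-d/r)$, inequality (10) gives $|\varphi|+|\varphi'|\le C\sqrt r\,M$. So for $\sqrt N\le s\le N$,
$$|\delta(s)|+|\delta'(s)|\le C\sqrt r\,M(s)+Cs^{-3}.$$
Using (13) and $M^2\le M$, we conclude that
$$\int_0^N\frac{|\delta|}s\,ds\le\frac CN,\qquad\int_0^N\Big(\frac{|\delta|^2+|\delta'|^2}{s^2}+\frac{|\delta|^2}{s^4}\Big)ds\le\frac C{N^2}.\tag{19}$$
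The first bound and Esseen's smoothing inequality [4] give $d_{\rm K}(\hat F,\hat G)\le C/N$.

For the Wasserstein bound, let $K$ be an independent variable with density proportional to $(\sin(x/4)/x)^4$. It has a finite first absolute moment, and its characteristic function $\chi$ is $C^1$ and supported in $[-1,1]$. Let $\Psi$ be the difference of the distribution functions of $\hat F+K/N$ and $\hat G+K/N$. Then
$$d_{\rm W}(\hat F,\hat G)\le\frac{2E|K|}N+\int|\Psi| .$$
The Fourier transform of $\Psi$ is $i\delta(s)\chi(s/N)/s$. By Cauchy–Schwarz, Plancherel's theorem and (19),
$$\Big(\int|\Psi|\Big)^2\le\pi\int(1+x^2)\Psi(x)^2\,dx\le\frac C{N^2}.\qquad∎$$

### Proof for $6\le r<r_0$

Only finitely many values of $r$ remain, so constants may depend on $r$. By Lemma 5 it suffices to prove
$$|P(F>x)-P(Y>x)|\le C_rn^{-1}(1+x)^{-3/2}\qquad(x\ge0).\tag{20}$$

Let $A=\{z\in\mathbb Z^r:\sum z_j=0\}$, and let $\Lambda=\kappa A$ have covolume $\mathcal V$ in its $d$-dimensional span. The differences of values of $X$ generate $\Lambda$, because swapping two adjacent ranks produces $\kappa(e_j-e_k)$. Fix a value $x_0$ of $X$. Since $-x_0$ is also a value, $2x_0\in\Lambda$. The sum $T=\sqrt n\,S$ lies in $\Lambda_n=\Lambda+nx_0$.

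We use two classical results. The first is the nonuniform local Edgeworth expansion for lattice vectors [1, Theorem 22.1]. The vector $X$ is bounded, has identity covariance on the span of $\Lambda$, and has vanishing third cumulants. So the expansion gives, for every fixed $r\ge2$ and all $z\in\Lambda_n$,
$$\Big|P(T=z)-\frac{\mathcal V\,e^{-|z|^2/(2n)}}{(2\pi n)^{d/2}}\Big|\le C_rn^{-d/2-1}\Big(1+\frac{|z|}{\sqrt n}\Big)^{-d-4}.\tag{21}$$

The second is the theorem of Walfisz and Landau [12]. For a lattice of rank $d\ge5$ with rational Gram matrix, the number of points with $|z|^2\le y$ equals the volume of that ball divided by the covolume, up to an error $O((1+y)^{d/2-1})$. The constant depends on the lattice. Apply this to $\Lambda$ and to the lattice $\Lambda\cup(\Lambda+x_0)$, subtracting if necessary. We obtain
$$\mathcal A(y):=\#\{z\in\Lambda_n:|z|^2\le y\}=\frac{\operatorname{vol}\{|z|^2\le y\}}{\mathcal V}+O_r\big((1+y)^{d/2-1}\big).$$

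Sum (21) over $|z|^2>nx$. The errors total $O_r(n^{-1}(1+x)^{-3/2})$. The main terms total
$$\frac{\mathcal V}{2(2\pi n)^{d/2}}\int_x^\infty e^{-y/2}\big(\mathcal A(ny)-\mathcal A(nx)\big)\,dy .$$
The volume part of $\mathcal A$ contributes exactly $P(Y>x)$. The rest is at most $C_rn^{-1}\int_x^\infty e^{-y/2}(1+y)^{d/2-1}dy$ in modulus. This proves (20). ∎

## 7. Sharpness

### Lower bounds in Theorem 1(a) and Corollary 3

Let $n,r\ge2$ and $Z\in\{Y,B\}$, and let $\varphi_Z$ be the characteristic function of $\hat Z$. By (6) and (7),
$$(1-i\beta s)\varphi_Z'+vs\varphi_Z=-sE[\Delta_Ze^{is\hat Z}]=-sE\Delta_Z+O(\varepsilon_Zs^2).$$
For $|s|\le1$, the factor multiplying $R(y)$ in (9) is $1+O(|s|)$. Hence
$$\varphi_Z(s)-\gamma(s)=-\tfrac12s^2E\Delta_Z+O(\varepsilon_Z|s|^3).$$
Similarly, Proposition 6 with $M\le1$ gives $\varphi(s)-\gamma(s)=O(s^4/N)$. Since $1/N\le\varepsilon_Z$,
$$\varphi(s)-\varphi_Z(s)=\tfrac12s^2E\Delta_Z+O(\varepsilon_Z|s|^3)\qquad(|s|\le1).$$

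For $0<\lambda\le1$ take the rescaled Fejér kernel
$$h(x)=\int_{-1}^1(1-|y|)\,e^{i\lambda y(x-d)/\sqrt d}\,dy .$$
Then $Eh(F)-Eh(Z)=\frac{\lambda^2}{12}E\Delta_Z+O(\lambda^3\varepsilon_Z)$. By (7), this has modulus at least $c\varepsilon_Z$ for a small absolute constant $\lambda$.

The function $h$ is real, its total variation is an absolute constant, and $\|h^{(j)}\|\le d^{-1/2}$ for all $j\ge1$. Therefore
$$d_{\rm K}(F,Z)\ge c\,\varepsilon_Z,\qquad d_{\rm W}(F,Z)\ge d_3(F,Z)\ge c\sqrt d\,\varepsilon_Z.\qquad∎$$

### Proof of Theorem 1(b)

By Proposition 11 we may replace $F$ by $G$. For $0\le x\le\frac12$, let $\gamma_x$ be the function (8) with $1/n$ replaced by $x$ in $v$ and $\beta$. Then $\gamma_0=\varphi_Y$ and $\gamma_{1/n}=\gamma$. The proof of (18) gives $|\gamma_x(s)|\le C(1+|s|)^{-4}$, and differentiation gives
$$\partial_x\log\gamma_x(s)=s^2+O(|s|^3/\sqrt d).$$
By dominated convergence, $n(\gamma(s)-\varphi_Y(s))/s\to se^{-s^2}$ in $L^1(\mathbb R)$ as $n,r\to\infty$. By Fourier inversion,
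$$n\big(P(\hat G\le z)-P(\hat Y\le z)\big)\to-g'(z)$$
uniformly in $z$, where $g$ is the $\mathcal N(0,2)$ density. Finally, $\|g'\|=(8\pi e)^{-1/2}$. ∎

### Proof of Theorem 1(c)

Let $1\le d\le4$. The integral quadratic form $|z|^2$ on $A$ has determinant $r$. Let $p\equiv1\pmod{60}$ be prime, so that $-1$, $3$ and $5$ are squares modulo $p$. By the standard point counts for quadrics [14, Theorems 6.26 and 6.27], the form takes some value on $A/pA$ exactly
$$2,\qquad2p-1,\qquad p^2+p,\qquad p^3+p^2-p$$
times, for $d=1,2,3,4$ respectively. Each count is at least $p^{d-1}(1+\frac1{2p})$.

Let $q$ be a product of distinct such primes. By the Chinese remainder theorem there is a residue $m$ such that $|z|^2\equiv m\pmod q$ on a proportion
$$\varrho\ge\frac1q\prod_{p\mid q}\Big(1+\frac1{2p}\Big)$$
of $A/qA$.

The vector $T'=2T/\kappa$ lies in a coset of $2A$ in $A$. Since $q$ is odd, that coset is equidistributed modulo $qA$. So (21) gives, for all large $n$,
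$$P\big(F\le1,\ |T'|^2\equiv m\ (\mathrm{mod}\ q)\big)\ge c_r\varrho,$$
with $c_r$ independent of $q$. On this event $F=\kappa^2|T'|^2/(4n)$ takes at most $C_rn/q$ values. Hence
$$\liminf_{n\to\infty}\ n\max_xP(F=x)\ge c_r\prod_{p\mid q}\Big(1+\frac1{2p}\Big).$$
By Dirichlet's theorem, $\sum1/p$ diverges over the primes $p\equiv1\pmod{60}$, so the right side can be made arbitrarily large. The Kolmogorov distance from $F$ to any continuous law is at least half the largest atom of $F$. ∎
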